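\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ccd}{cd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{gr}

\begin{document}

\title[A Golod-Shafarevich alternative]{A Golod-Shafarevich alternative\\ for Bloch-Kato pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
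\maketitle

\section*{Introduction}

Let $K$ be a field containing a primitive $p$-th root of unity. Much of what is known about its maximal pro-$p$ Galois group $G_K(p)$ comes from cohomology. By the Rost-Voevodsky theorem \cite{Vo}, the $\F_p$-cohomology ring of $G_K(p)$, and of each of its closed subgroups, is a quadratic algebra. Pro-$p$ groups with this property are called {\bf Bloch-Kato pro-$p$ groups}, and one would like to know how much group theory the property forces by itself.

Suppose that $p$ is odd. Whenever the cohomology of a pro-$p$ group $G$ is generated in degree one, the cup product gives an epimorphism
\begin{equation}\label{eq:ext}
 \textstyle\bigwedge^\bullet H^1(G,\F_p)\longrightarrow H^\bullet(G,\F_p).
\end{equation}
Extending a theorem of R.~Ware on fields \cite{Wa}, C.~Quadrelli proved a {\bf Tits alternative} for Bloch-Kato groups: if \eqref{eq:ext} is not an isomorphism, then $G$ has a non-abelian free closed subgroup. If \eqref{eq:ext} is an isomorphism and $G$ is finitely generated, then $G$ is {\bf $\theta$-abelian}, i.e., trivial or of the form $\Z_p^{d-1}\rtimes\Z_p$ with a scalar action (cf.\ \cite{Qa} and \cite[Theorems~3.3 and~3.12]{Qb}).

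This result leaves room on two sides. Its conclusion says little about the open subgroups and the quotients of $G$. For instance, the Nottingham group contains non-abelian free pro-$p$ groups, and yet all proper quotients of its open subgroups are finite \cite{Ca}. Its hypothesis, in turn, involves all closed subgroups, and the proof does apply it to a subgroup which may have infinite index.

For finitely generated groups of the form $G_K(p)$ there is now a complete description, given by P.~Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{Ps}. That proof constructs valuations of $K$, so it does not apply to abstract Bloch-Kato groups. As for the hypothesis, Quadrelli, I.~Snopce and M.~Vannacci asked whether a Tits alternative still holds when only $H^\bullet(G,\F_p)$ is assumed to be quadratic. They obtained positive answers for generalised right-angled Artin groups and for many mild groups \cite[\S~7]{QSV}.

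Here we improve the alternative on both sides at once, for finitely generated groups. We constrain only finitely many open subgroups, we ask nothing about the relations of their cohomology rings, and we obtain a {\bf Golod-Shafarevich} quotient of an open subgroup. Below, $d(G)$ is the minimal number of generators of $G$, and $\grad_\bullet(G)$ is the graded algebra of $\F_p[\![G]\!]$ with respect to the augmentation ideal.

\begin{thmintro}\label{thm:A}
For every odd prime $p$ and every $d\geq1$ there is an integer $N=N(p,d)$ with the following property. Let $G$ be a pro-$p$ group with $d(G)=d$, and assume that $H^\bullet(U,\F_p)$ is generated in degree one for every open subgroup $U$ of index at most $N$. Then exactly one of the following holds:
\begin{itemize}
 \item[(1)] the epimorphism \eqref{eq:ext} is an isomorphism;
 \item[(2)] an open subgroup of index at most $N$ maps onto a Golod-Shafarevich group.
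\end{itemize}
In case (2) the group $G$ has a non-abelian free closed subgroup, and $\dim\grad_s(G)\geq 2^{s/N}$ for all $s\geq0$.
\end{thmintro}

There are versions for every prime, with ``$p$-adic analytic'' in place of (1) (cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:allp}). They cover all finitely generated Bloch-Kato pro-$2$ groups, including those with torsion. No orientation is needed anywhere.

As a consequence, a wide gap separates the $\theta$-abelian groups from all other finitely generated Bloch-Kato groups.

\begin{thmintro}\label{thm:B}
Let $G$ be a finitely generated Bloch-Kato pro-$p$ group, with $p$ odd. The following are equivalent:
\begin{itemize}
 \item[(1)] $G$ is not $\theta$-abelian;
 \item[(2)] an open subgroup of $G$ maps onto a Golod-Shafarevich group;
 \item[(3)] the algebra $\grad_\bullet(G)$ has exponential growth;
 \item[(4)] $G$ has an infinite strictly ascending chain of closed normal subgroups;
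 \item[(5)] for some $c>0$ and all large $m$, the group $G$ has at least $\exp(m^c)$ open subgroups of index at most $m$.
\end{itemize}
In particular, for odd $p$ the only just infinite Bloch-Kato pro-$p$ group is $\Z_p$.
\end{thmintro}

Passing to a subgroup of finite index in order to satisfy the Golod-Shafarevich inequality goes back to A.~Lubotzky's work on $3$-manifold groups \cite{Lu}. There, the number of relations of a subgroup is linear in its number of generators. Our hypothesis only gives the bound $\binom{d}{2}$, which is on the wrong side of the threshold $d^2/4$. We compare instead two estimates for subgroups with elementary abelian quotient. In the absence of Golod-Shafarevich quotients, such subgroups can be chosen so that the number of generators hardly grows. On the other hand, the total Betti number $b(U)=\sum_j\dim H^j(U,\F_p)$ is bound to grow, by the following result, which makes no assumption on cup products.

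\begin{thmintro}\label{thm:C}
For every prime $p$ and all integers $n,K\geq1$ there is an integer $k=k(p,n,K)$ with the following property. Let $U$ be a pro-$p$ group with $\ccd(U)\leq n$ and $b(U)<\infty$, and let $\chi_1,\ldots,\chi_k\in H^1(U,\F_p)$ be linearly independent. Then there is a subset $T\subseteq\{1,\ldots,k\}$ such that
\[ b\Big(\bigcap_{i\in T}\ker\chi_i\Big)>K\cdot b(U). \]
\end{thmintro}

The point is that $k$ does not depend on $b(U)$. We do not reach $N=1$ in Theorem~\ref{thm:A}, so the question of \cite{QSV} is not settled here. Nor do we decide whether the quotient in Theorem~\ref{thm:B} can be taken to be free.

\medskip

The paper has four sections.
\begin{itemize}
 \item[(1)] The first one fixes the notation and states the known results we use.
 \item[(2)] The second one bounds the number of generators of suitable subgroups, by studying the cup product with random characters.
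 \item[(3)] The third one, which is independent of the second, proves Theorem~\ref{thm:C}.
 \item[(4)] The last one combines the two estimates to prove Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{itemize}

\section{Preliminaries}

Subgroups are closed and generators are topological. The prime $p$ is arbitrary unless stated otherwise.

\subsection{Cohomology}\label{ssec:coh}

We write $H^j(U)$ for $H^j(U,\F_p)$, and we denote the cup product by juxtaposition. Thus $d(U)=\dim H^1(U)$, while $r(U)=\dim H^2(U)$ is the minimal number of defining relations. For subspaces $A,B\leq H^1(U)$, the span of the products of their elements is denoted by $AB$. If $\ccd(U)\leq n$ and $H^\bullet(U)$ is generated in degree one, then
\begin{equation}\label{eq:betti}
 r(U)\leq d(U)^2\qquad\text{and}\qquad d(U)\leq b(U)\leq(1+d(U))^n.
\end{equation}

Let $\chi_1,\ldots,\chi_k\in H^1(U)$ be linearly independent. For $T\subseteq[k]=\{1,\ldots,k\}$ put
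\[ U_T=\bigcap_{i\in T}\ker\chi_i .\]
Choose $g_i\in U$ with $\chi_j(g_i)=\delta_{ij}$, and put $x_i=g_i-1$. Then
\[ \F_p[U/U_T]=\F_p[x_i: i\in T]/(x_i^p: i\in T). \]
The $x_i$, $i\in[k]$, act on $H^\bullet(U_T)$ as commuting operators which are compatible with restriction, and $x_i$ acts as zero if $i\notin T$. For $I\subseteq[k]$ we write $x_I=\prod_{i\in I}x_i$.

\subsection{The Zassenhaus filtration and analytic groups}

Let $G$ be a finitely generated pro-$p$ group, and let $\omega_G$ be the augmentation ideal of $\F_p[\![G]\!]$. We put $\grad_s(G)=\omega_G^s/\omega_G^{s+1}$. The {\bf Zassenhaus filtration} is given by $D_s(G)=G\cap(1+\omega_G^s)$. The sequence $\dim\grad_s(G)$ is submultiplicative, so that one has the {\bf growth rate}
\[ \lambda(G)=\lim_{s\to\infty}(\dim\grad_s(G))^{1/s}=\inf_{s\geq1}(\dim\grad_s(G))^{1/s}. \]

\begin{lem}\label{lem:growth}
If $U$ is an open subgroup of $G$ with $\lambda(U)>1$, then $\lambda(G)\geq\lambda(U)^{1/|G:U|}$.
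\end{lem}

\begin{proof}
By induction we may assume that $U$ is normal of index $p$. Then $\omega_G^{p}\subseteq\omega_U\F_p[\![G]\!]$, whence $\omega_G^{ps}\subseteq\omega_U^s\F_p[\![G]\!]$ for all $s$. As $\F_p[\![G]\!]$ is free over $\F_p[\![U]\!]$, this gives $\dim\F_p[\![G]\!]/\omega_G^{ps}\geq\dim\F_p[\![U]\!]/\omega_U^s$.
\end{proof}

\begin{fact}\label{fact:an}
Let $G$ be a finitely generated pro-$p$ group.
\begin{itemize}
 \item[(i)] If $G$ is $p$-adic analytic, then it has finite rank and a uniform open normal subgroup. It satisfies the ascending chain condition on closed subgroups, its subgroup growth is polynomial, and so is the growth of $\grad_\bullet(G)$ (cf.\ \cite{DDMS}). If moreover $G$ is torsion-free, then $\ccd(G)=\dim G$ (Lazard and Serre, cf.\ \cite{SW}).
 \item[(ii)] If $G$ is not $p$-adic analytic, then $D_s(G)\neq D_{s+1}(G)$ for all $s\geq1$ (cf.\ \cite[Theorem~11.4]{DDMS}). Since $D_s(G)/D_{2s}(G)$ is elementary abelian, it follows that $d(D_s(G))\geq s$.
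 \item[(iii)] If $p$ is odd and $\bigwedge^2H^1(G)\to H^2(G)$ is injective, then $G$ is powerful, hence $p$-adic analytic (cf.\ \cite[Theorem~5.1.6]{SW}).
 \item[(iv)] If $p$ is odd and $G$ is finite, then $p^{d(G)}\leq|\Omega_1(G)|$, where $\Omega_1(G)$ is generated by the elements of order $p$ (cf.\ \cite{Lf}).
\end{itemize}
\end{fact}

\subsection{Golod-Shafarevich groups}

For an element $\rho$ of a free pro-$p$ group $F$ of finite rank, let $\deg\rho=\sup\{s:\rho\in D_s(F)\}$.

\begin{defi}
A pro-$p$ group is a {\bf Golod-Shafarevich group} if it has a presentation with $a<\infty$ generators and a set of relations $\mathcal R$ such that
\begin{equation}\label{eq:GS}
 1-a\tau+\sum_{\rho\in\mathcal R}\tau^{\deg\rho}<0\qquad\text{for some }\tau\in(0,1).
\end{equation}
\end{defi}

\begin{fact}\label{fact:GS}
A pro-$p$ group satisfying \eqref{eq:GS} has growth rate at least $1/\tau$, and in particular it is infinite (cf.\ \cite[\S~2.3 and \S~3.1]{Er}). By a theorem of E.~Zelmanov \cite{Ze}, it contains a non-abelian free pro-$p$ group.
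\end{fact}

\section{The cup product and the number of generators}

A large subspace of $H^1(U)$ with few products yields a Golod-Shafarevich quotient.

\begin{lem}\label{lem:quot}
Let $U$ be a finitely presented pro-$p$ group, and let $A\leq H^1(U)$ have dimension $a\geq4$. If
\[ \frac{4\dim AA}{a^2}+\frac{8\,r(U)}{a^3}<1, \]
then $U$ has a Golod-Shafarevich quotient of growth rate at least $2$.
\end{lem}

\begin{proof}
Let $U=F/R$ be a minimal presentation. Extend a basis $\psi_1,\ldots,\psi_a$ of $A$ to a basis of $H^1(U)=H^1(F)$, and let $y_1,\ldots,y_d$ be a dual basis of $F$. Let $\rho\mapsto\bar\rho$ be the projection of $F$ onto the free pro-$p$ group $\bar F$ on $y_1,\ldots,y_a$ which kills the other $y_i$.

Transgression puts $R/R^p[R,F]$ and $H^2(U)$ in duality. Up to sign, the value of $\rho\in R$ on $\psi_i\psi_j$ is the coefficient of $(y_i-1)(y_j-1)$ in the Magnus expansion of $\rho$ (cf.\ \cite[Prop.~3.9.13]{NSW}). Hence $\deg\bar\rho\geq3$ if $\rho$ annihilates $AA$, while $\deg\bar\rho\geq2$ in any case.

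Choose $r(U)$ defining relations of which all but $\dim AA$ annihilate $AA$. Their images in $\bar F$ present a quotient of $U$, and
\[ 1-a\tau+\sum_\rho\tau^{\deg\bar\rho}\leq1-a\tau+(\dim AA)\,\tau^2+r(U)\,\tau^3. \]
By hypothesis, the right-hand side is negative for $\tau=2/a\leq1/2$.
\end{proof}

In the opposite direction, characters with small annihilators create few new generators. The proof filters the regular module by degree, as M.~Lackenby did in \cite{Lc} to obtain lower bounds.

\begin{lem}\label{lem:gen}
Let $U$ be a finitely generated pro-$p$ group, let $\chi_1,\ldots,\chi_k\in H^1(U)$ be linearly independent, and let $\kappa$ be the dimension of the kernel of
\begin{equation}\label{eq:kappa}
 H^1(U)^k\longrightarrow H^2(U),\qquad(\psi_1,\ldots,\psi_k)\longmapsto\chi_1\psi_1+\ldots+\chi_k\psi_k.
\end{equation}
Then $d(U_T)\leq d(U)+p^k\kappa$ for every $T\subseteq[k]$.
\end{lem}

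\begin{proof}
Discarding characters does not increase $\kappa$, so we may take $T=[k]$. Let $R=\F_p[U/U_T]$, with maximal ideal $\m$. Shapiro's lemma gives $H^1(U_T)\simeq H^1(U,R)$. Therefore $d(U_T)\leq\sum_l\dim B_l$, where $B_l$ is the image of
\[ H^1(U,\m^l)\longrightarrow H^1(U,\m^l/\m^{l+1})=(\m^l/\m^{l+1})\otimes H^1(U). \]
In the top degree $l=(p-1)k$ one has $\dim B_l\leq d(U)$.

Let $l<(p-1)k$, and let $\sum_\mu x^\mu\otimes\psi_\mu\in B_l$, where $x^\mu$ runs through the non-zero monomials of degree $l$. This element is killed by the connecting map to $H^2(U,\m^{l+1}/\m^{l+2})$. An element $g\in U$ acts on $\m^l/\m^{l+2}$ as $1+\sum_i\chi_i(g)x_i$. Hence, writing $e_i$ for the $i$-th unit vector,
\[ \sum_{i:\ \nu_i>0}\chi_i\,\psi_{\nu-e_i}=0 \]
for every non-zero monomial $x^\nu$ of degree $l+1$. So each tuple $(\psi_{\nu-e_i})_i$, completed with zeros, lies in the kernel of \eqref{eq:kappa}. Every $\psi_\mu$ occurs in one of these tuples, as $l$ is not the top degree. Thus $\dim B_l\leq\kappa\dim(\m^{l+1}/\m^{l+2})$, and it remains to sum over $l$.
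\end{proof}

One of the two lemmas always applies when $d(U)$ is large. Over a large field, a statement of this kind would follow from H.~Flanders' observation on linear spaces of matrices: every member maps the kernel of a member of maximal rank into the image of the latter \cite{Fl}. Over $\F_p$ we use an averaging argument.

\begin{prop}\label{prop:stag}
Given $p$, an integer $k\geq1$ and $\delta>0$, there is an integer $D>k$ such that every pro-$p$ group $U$ with $D\leq d(U)<\infty$ and $r(U)\leq d(U)^2$ satisfies at least one of the following:
\begin{itemize}
 \item[(i)] $U$ has a Golod-Shafarevich quotient of growth rate at least $2$;
 \item[(ii)] there are linearly independent $\chi_1,\ldots,\chi_k\in H^1(U)$ such that $d(U_T)\leq(1+\delta)d(U)$ for all $T\subseteq[k]$.
\end{itemize}
\end{prop}

\begin{proof}
Put $H=H^1(U)$, $d=\dim H$ and $\gamma=\delta/(2kp^k)$. We may assume that $d>k^2$. Let $\chi_1,\chi_2,\ldots$ be independent, uniformly distributed random elements of $H$. With $W_0=0$, and with $\Ex$ denoting the mean, set
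\[ W_i=\chi_1H+\ldots+\chi_iH,\qquad A_i=\{\psi\in H:\chi_i\psi\in W_{i-1}\},\qquad a_i=\Ex\dim A_i. \]
Then $\dim(W_i/W_{i-1})=d-\dim A_i$. The space $A_{i+1}$ contains the space $A_i$ formed from $\chi_2,\ldots,\chi_{i+1}$, so $0\leq a_1\leq a_2\leq\ldots\leq d$.

\medskip
{\it Case 1:} $a_k\leq\gamma d$. The kernel of \eqref{eq:kappa} has dimension
\[ \kappa=kd-\dim W_k=\dim A_1+\ldots+\dim A_k, \]
so $\Ex\kappa\leq k\gamma d$. The characters $\chi_1,\ldots,\chi_k$ are linearly independent with probability at least $1-p^{k-d}\geq1/2$. Hence some linearly independent choice has $\kappa\leq2k\gamma d=\delta d/p^k$, and Lemma~\ref{lem:gen} gives (ii).

\medskip
{\it Case 2:} $a_k>\gamma d$. We claim that for every $i\geq1$
\begin{equation}\label{eq:sparse}
 \Ex\dim(HA_i)\leq(i-1)d+2d(a_{i+1}-a_i).
\end{equation}
Let $\eta$ be a further independent uniform element of $H$, and let a bar denote images in $H^2(U)/W_{i-1}$. By the definition of $A_i$,
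\[ \overline{\eta A_i}=\overline{(\eta+\chi_i)A_i}\subseteq\overline{\eta H}\cap\overline{(\eta+\chi_i)H}. \]
The tuple $(\chi_1,\ldots,\chi_{i-1},\eta,\eta+\chi_i)$ has the same distribution as $(\chi_1,\ldots,\chi_{i+1})$. Therefore each of the two spaces on the right has mean dimension $d-a_i$, and their sum has mean dimension $(d-a_i)+(d-a_{i+1})$. It follows that
\[ \Ex\dim\overline{\eta A_i}\leq a_{i+1}-a_i. \]
Conditioning on $\eta\neq0$ at most doubles this mean. Now let $\eta_1,\ldots,\eta_d$ be a uniformly random basis of $H$, independent of the $\chi_j$. Each $\eta_s$ is uniform on $H\smallsetminus\{0\}$, and $\overline{HA_i}=\sum_s\overline{\eta_sA_i}$. As $\dim W_{i-1}\leq(i-1)d$, this proves \eqref{eq:sparse}.

There is an index $i$ with $k\leq i<k+\lceil\sqrt d\,\rceil$ and $a_{i+1}-a_i\leq\sqrt d$. Since $i-1\leq2\sqrt d$, inequality \eqref{eq:sparse} gives $\Ex\dim(HA_i)\leq4d^{3/2}$. Moreover $\dim A_i\leq d$ and $a_i>\gamma d$, so that $\dim A_i\geq\gamma d/2$ with probability at least $\gamma/2$. Hence some value $A$ of $A_i$ satisfies
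\[ a=\dim A\geq\frac{\gamma d}{2}\qquad\text{and}\qquad\dim AA\leq\dim HA\leq\frac{8d^{3/2}}{\gamma}. \]
Then
\[ \frac{4\dim AA}{a^2}+\frac{8\,r(U)}{a^3}\leq\frac{128}{\gamma^3\sqrt d}+\frac{64}{\gamma^3d}. \]
If $D$ is large enough in terms of $\gamma$ and $k$, Lemma~\ref{lem:quot} gives (i).
\end{proof}

\section{Elementary abelian quotients and Betti numbers}

We prove Theorem~\ref{thm:C} by estimating the action of $U/U_T$ on $H^\bullet(U_T)$ from below and from above. Both estimates use the following piece of linear algebra.

\begin{lem}\label{lem:rank}
Let $A_i\to B_i\to C_i$, $i=0,1,2$, be exact sequences of vector spaces, with morphisms from the zeroth sequence to the first and from the first to the second. Then
\[ \rank(B_0\to B_2)\leq\rank(C_0\to C_1)+\rank(A_1\to A_2). \]
\end{lem}

\begin{proof}
The kernel of $B_0\to C_1$ has codimension at most $\rank(C_0\to C_1)$. Its image in $B_1$ comes from $A_1$, so its image in $B_2$ has dimension at most $\rank(A_1\to A_2)$.
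\end{proof}

\subsection{A lower bound for the action}

Results of G.~Carlsson \cite{Cr} and of L.~Avramov, R.-O.~Buchweitz, S.~Iyengar and C.~Miller \cite{ABIM} bound from below the Loewy lengths of the homology of a finite free complex over an elementary abelian group. We need to know that the deep Loewy layers are not just non-zero, but have dimension at least a fixed multiple of $b(U)$. The proof is a version with ranks of the ``ghost map'' argument used in that circle of ideas.

\begin{prop}\label{prop:lower}
Let $n,L\geq1$ and $t=(n+1)L$. There is a constant $C=C(p,n,L)$ with the following property. Let $U$ be a pro-$p$ group with $\ccd(U)\leq n$ and $b(U)<\infty$, let $V$ be a normal subgroup with $E=U/V\simeq(\Z/p)^t$, and let $\m$ be the augmentation ideal of $\F_p[E]$. Then
\[ b(U)\leq C\cdot\dim\big(\m^LH^\bullet(V)\big). \]
\end{prop}

\begin{proof}
Complexes are indexed cohomologically, and cohomology with coefficients in a complex means hypercohomology.

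\medskip
{\it Step 1.} Let $P$ be the part in degrees $-n,\ldots,0$ of the minimal free resolution of $\F_p$ over $\F_p[\Z/p]$. Its cohomology lies in degrees $-n$ and $0$. The augmentation $P\to\F_p$ induces the zero map on $H^\bullet(\Z/p,-)$. Indeed, $P$ consists of injective modules, so $H^q(\Z/p,P)=H^q(P^{\Z/p})$. Only $q=0$ matters, and the norm element has augmentation zero.

Let $P_i$ be the inflation of $P$ along the $i$-th projection $E\to\Z/p$. Put $X_0=\F_p$ and $X_i=P_1\otimes\cdots\otimes P_i$. The augmentations give maps
\[ X_t\longrightarrow X_{t-1}\longrightarrow\cdots\longrightarrow X_0. \]
By the K\"unneth formula, each of them induces zero on $H^\bullet(E,-)$.

On the other hand, the cone of $X_t\to X_0$ has cohomology only in degrees at most $-n-1$. Since $\ccd(U)\leq n$, the cohomology of $U$ with coefficients in this cone vanishes in non-negative degrees. Hence the map
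\begin{equation}\label{eq:onto}
 H^m(U,X_t)\longrightarrow H^m(U,X_0)=H^m(U)
\end{equation}
is surjective for every $m\geq0$.

\medskip
{\it Step 2.} Let $J$ be an injective resolution of $\F_p$ by discrete $\F_p[U]$-modules. The complex of $E$-modules $J^V$ has cohomology $H^\bullet(V)$. As $V$ acts trivially on $X_i$, one has natural isomorphisms $H^m(U,X_i)\simeq H^m(E,X_i\otimes J^V)$.

For $0\leq j\leq n$ and $0\leq l\leq L$, let $Y_{j,l}$ be the subcomplex of $J^V$ which agrees with $J^V$ below degree $j$, vanishes above degree $j$, and in degree $j$ consists of the cocycles with class in $\m^lH^j(V)$. These subcomplexes form a finite filtration of $Y_{n,0}$, which is quasi-isomorphic to $J^V$. Up to shift and quasi-isomorphism, the successive quotients are
\begin{itemize}
 \item[(a)] the $t$ trivial modules $\m^lH^j(V)/\m^{l+1}H^j(V)$, with $0\leq l<L$;
 \item[(b)] the $n+1$ modules $\m^LH^j(V)$, each placed in degree $j$.
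\end{itemize}

Fix $m$ with $0\leq m\leq n$. For a bounded complex $Y$ of $E$-modules and for $i\geq i'$, let $\varrho(Y;i,i')$ be the rank of $H^m(E,X_i\otimes Y)\to H^m(E,X_{i'}\otimes Y)$. If $Y'$ is a subcomplex of $Y$ and $i\geq i'\geq i''$, then Lemma~\ref{lem:rank} gives
\[ \varrho(Y;i,i'')\leq\varrho(Y/Y';i,i')+\varrho(Y';i',i''). \]
Apply this repeatedly down the filtration of $Y_{n,0}$, starting from $i=t$ and keeping $i''=0$. At a quotient of type (a) take $i'=i-1$, so that the contribution is zero by Step~1. At a quotient of type (b) take $i'=i$. By the surjectivity of \eqref{eq:onto}, we obtain
\[ \dim H^m(U)=\varrho(Y_{n,0};t,0)\leq\sum_{j=0}^n\max_i\,\dim H^{m-j}\big(E,X_i\otimes\m^LH^j(V)\big). \]
Let $C_0$ be the maximum of $\dim H^q(E,X_i)$ for $0\leq i\leq t$ and $|q|\leq n$. All composition factors of a finite $\F_p[E]$-module are trivial, so the last sum is at most $C_0\dim(\m^LH^\bullet(V))$. Thus we may take $C=(n+1)C_0$.
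\end{proof}

\subsection{An upper bound for the action}

We use the notation of Subsection~\ref{ssec:coh}. For $2^j\leq t\leq k$, let $f_j(t)$ be the mean of the rank of $x_I$ on $H^j(U_T)$, taken over all pairs $I\subseteq T\subseteq[k]$ with $|I|=2^j$ and $|T|=t$.

\begin{prop}\label{prop:upper}
Given $p$, integers $0\leq j\leq n$ and $t\geq2^j$, and $\varepsilon>0$, there is an integer $k_0\geq t$ such that the following holds. If $k\geq k_0$, and if $B$ is a number with $b(U_T)\leq B$ for all $T\subseteq[k]$, then $f_j(t)\leq\varepsilon B$.
\end{prop}

\begin{proof}
It is enough to show that, whenever $s\geq1$ and $st\leq k$,
\begin{equation}\label{eq:rec}
 f_j(t)\leq\frac Bs+p^{nst}\sum_{i<j}f_i(st).
\end{equation}
Indeed, one then fixes $s\geq2/\varepsilon$ and makes the second term at most $\varepsilon B/2$ by induction on $j$.

Consider sets $I\subseteq T\subseteq S\subseteq[k]$ of cardinalities $2^j$, $t$ and $st$, together with a partition
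\[ I=\{e\}\sqcup I_0\sqcup\ldots\sqcup I_{j-1},\qquad|I_i|=2^i. \]
The Hochschild-Serre spectral sequence for $U_S\trianglelefteq U_T$ gives a filtration of $H^j(U_T)$ by $U$-submodules. The top quotient is the image $M_T$ of the restriction $H^j(U_T)\to H^j(U_S)$. The other quotients are subquotients of
\[ H^{j-i}\big(U_T/U_S,H^i(U_S)\big),\qquad0\leq i<j. \]
Since $U/U_S$ is abelian, $U$ acts on these groups only through the coefficients. Computing with inhomogeneous cochains, one sees that the $i$-th of them is a subquotient of the sum of at most $p^{nst}$ copies of the $U$-module $H^i(U_S)$. The rank of an operator does not increase on passing to a subquotient. Hence repeated use of Lemma~\ref{lem:rank}, with one factor of $x_I=x_ex_{I_0}\cdots x_{I_{j-1}}$ for each quotient, yields
\begin{equation}\label{eq:HS}
 \rank\big(x_I\mid H^j(U_T)\big)\leq\rank(x_e\mid M_T)+p^{nst}\sum_{i<j}\rank\big(x_{I_i}\mid H^i(U_S)\big).
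\end{equation}
Now average \eqref{eq:HS} over all choices. The pairs $(I,T)$ and $(I_i,S)$ are uniformly distributed, so it only remains to show that the mean of $\rank(x_e\mid M_T)$ is at most $B/s$.

Fix $S$, a partition $S=T_1\sqcup\ldots\sqcup T_s$ into sets of cardinality $t$, and elements $e_u\in T_u$. Let $Q_u$ be a complement in $M_{T_u}$ of the kernel of $x_{e_u}$ on $M_{T_u}$. The operator $x_{e_u}$ is injective on $Q_u$, and it kills $Q_v$ for $v\neq u$, because $e_u\notin T_v$. So the sum of the $Q_u$ in $H^j(U_S)$ is direct, and
\[ \sum_{u=1}^s\rank(x_{e_u}\mid M_{T_u})\leq\dim H^j(U_S)\leq B. \]
Averaging over the partition and the $e_u$ gives the required bound, and \eqref{eq:rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $L=2^np$ and $t=(n+1)L$, and let $C$ be as in Proposition~\ref{prop:lower}. Choose $\varepsilon>0$ with $2^t(n+1)CK\varepsilon<1$. Take $k$ so large that Proposition~\ref{prop:upper} applies to $t$, $\varepsilon$ and all $j\leq n$. This $k$ depends only on $p$, $n$ and $K$.

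Suppose that $b(U_T)\leq Kb(U)$ for all $T\subseteq[k]$. Let $|T|=t$, and let $\m$ be the augmentation ideal of $\F_p[U/U_T]$. A non-zero monomial of degree $L$ in the $x_i$ involves at least $2^n$ distinct variables. Therefore
\[ \dim\big(\m^LH^\bullet(U_T)\big)\leq\sum_{j=0}^n\ \sum_{I\subseteq T,\ |I|=2^j}\rank\big(x_I\mid H^j(U_T)\big). \]
The mean of the right-hand side over $T$ is at most $2^t\sum_jf_j(t)\leq2^t(n+1)\varepsilon Kb(U)$. So for some $T$ one has $C\dim(\m^LH^\bullet(U_T))<b(U)$, which contradicts Proposition~\ref{prop:lower}.
\end{proof}

\section{The alternative}

\subsection{Groups of finite cohomological dimension}

\begin{thm}\label{thm:main}
For every prime $p$ and all $d,n\geq1$ there is an integer $N=N(p,d,n)$ with the following property. Let $G$ be a pro-$p$ group with $d(G)\leq d$ and $\ccd(G)\leq n$, such that $H^\bullet(U)$ is generated in degree one for every open subgroup $U$ of index at most $N$. Then either $G$ is $p$-adic analytic, or an open subgroup of index at most $N$ has a Golod-Shafarevich quotient of growth rate at least $2$.
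\end{thm}

\begin{proof}
Let $k=k(p,n,2)$ be as in Theorem~\ref{thm:C}, define $\delta>0$ by $(1+\delta)^n=3/2$, and let $D$ be given by Proposition~\ref{prop:stag}. Put $s=(D+1)^n$, and let $N_0$ be the index of $D_s(F)$ in the free pro-$p$ group $F$ of rank $d$. Choose an integer $M$ with
\begin{equation}\label{eq:M}
 (4/3)^M>(2dN_0)^n,
\end{equation}
and set $N=N_0p^{kM}$.

Suppose that $G$ satisfies neither conclusion. The subgroup $G_0=D_s(G)$ has index at most $N_0$. By Fact~\ref{fact:an}(ii) and Schreier's inequality, $s\leq d(G_0)\leq dN_0$. We construct open subgroups $G_0\geq G_1\geq\ldots\geq G_M$ such that
\begin{equation}\label{eq:chain}
 |G:G_m|\leq N_0p^{km},\qquad b(G_m)\geq2^ms,\qquad d(G_m)\leq(1+\delta)^mdN_0.
\end{equation}
Assume that $G_m$ has been found, with $m<M$. Its index is at most $N$, so it satisfies \eqref{eq:betti}. Hence $r(G_m)\leq d(G_m)^2$, and $b(G_m)\geq s$ forces $d(G_m)\geq D$. Alternative (i) of Proposition~\ref{prop:stag} is excluded by our assumption, so $G_m$ has characters $\chi_1,\ldots,\chi_k$ as in (ii). By Theorem~\ref{thm:C}, there is a set $T$ with $b((G_m)_T)>2b(G_m)$. Then $G_{m+1}=(G_m)_T$ satisfies \eqref{eq:chain}.

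Finally, \eqref{eq:betti} applies to $G_M$ as well, and gives
\[ 2^M\leq b(G_M)\leq\big(2d(G_M)\big)^n\leq(3/2)^M(2dN_0)^n. \]
This contradicts \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $N=N(p,d,d)$. Since \eqref{eq:ext} is surjective, $\ccd(G)\leq d$. In particular $G$ is torsion-free, and by Theorem~\ref{thm:main} either $G$ is $p$-adic analytic, or (2) holds with a quotient of growth rate at least $2$.

Suppose that $G$ is analytic. Let $W$ be a uniform open normal subgroup, and put $W_i=W^{p^i}$. The compact set $G\smallsetminus W$ has no elements of order $p$, so there is an $i\geq1$ such that $g^p\in W_i$ implies $g\in W$, and hence $g\in W_{i-1}$. Thus $\Omega_1(G/W_i)=W_{i-1}/W_i$, a group of order $p^{\dim G}$. Fact~\ref{fact:an}(i),(iv) gives
\[ d=d(G/W_i)\leq\dim G=\ccd(G), \]
so that $H^d(G)\neq0$. Every non-zero ideal of $\bigwedge^\bullet H^1(G)$ contains the component of degree $d$. Therefore (1) holds.

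A free subgroup of a quotient lifts, so (2) implies that $G$ has a non-abelian free subgroup, by Fact~\ref{fact:GS}. On the other hand, (1) implies that $G$ has finite rank, by Fact~\ref{fact:an}(i),(iii). So the two cases exclude each other. In case (2) we have thus found a subgroup $U$ of index at most $N$ with $\lambda(U)\geq2$. Lemma~\ref{lem:growth} gives $\dim\grad_s(G)\geq\lambda(G)^s\geq2^{s/N}$.
\end{proof}

\begin{example}
The hypothesis of Theorem~\ref{thm:A} is strictly weaker than the Bloch-Kato property. Let $S$ be the kernel of $\mathrm{SL}_2(\Z_p)\to\mathrm{SL}_2(\Z/p^j)$, with $p$ odd. A subgroup $U$ of $S$ of index less than $p^j$ contains $S^{p^{j-1}}$, so $[U,U]\leq S^{p^j}\leq U^p$. Hence $U$ is uniform, and $H^\bullet(U)$ is an exterior algebra on $H^1(U)$. By the Kurosh subgroup theorem, the free pro-$p$ product of $S$ and $\Z_p$ satisfies the hypothesis as soon as $p^j>N(p,4)$. It is not Bloch-Kato, because $S$ is analytic and not $\theta$-abelian.
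\end{example}

For $p=2$ a Bloch-Kato group may have infinite cohomological dimension, but this is harmless.

\begin{cor}\label{cor:allp}
Let $p$ be any prime, and let $G$ be a finitely generated pro-$p$ group such that $H^\bullet(U)$ is generated in degree one for every open subgroup $U$. Then either $G$ is $p$-adic analytic, or an open subgroup of $G$ maps onto a Golod-Shafarevich group.
\end{cor}

\begin{proof}
The ring $H^\bullet(G)$ is Noetherian. By induction on the length, $H^\bullet(G,M)$ is a finitely generated $H^\bullet(G)$-module for every finite $\F_p[\![G]\!]$-module $M$. By Shapiro's lemma, the same holds for the cohomology of the Frattini subgroup $\Phi(G)$. But $H^1(G)$ restricts to zero on $\Phi(G)$, hence so do all classes of positive degree. Thus $H^\bullet(\Phi(G))$ is finite, and Theorem~\ref{thm:main} applies to $\Phi(G)$.
\end{proof}

\subsection{$\theta$-abelian groups}

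\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \cite[Theorem~3.12]{Qb}, $G$ is $\theta$-abelian if, and only if, it is $p$-adic analytic. So each of (2)--(5) implies (1), by Facts~\ref{fact:an}(i) and~\ref{fact:GS}. Also, (1) implies (2) and (3), by Theorem~\ref{thm:main} and Lemma~\ref{lem:growth}.

To deduce (4) from (2), we use Golod's device of adding relations of large degree. Let $U$ be an open subgroup with a quotient satisfying \eqref{eq:GS}, and let $-\varepsilon$ be the left-hand side of that inequality. Given $s$, every $g\in G$ close enough to $1$ has all its conjugates in $D_s(U)$. Its normal closure in $G$ is generated, as a normal subgroup of $U$, by $|G:U|$ of these conjugates. Adding their images as relations increases the left-hand side of \eqref{eq:GS} by at most $|G:U|\tau^s$.

Choose $h_1,h_2,\ldots\in G$ successively, so close to $1$ that the increase due to $h_i$ is less than $\varepsilon/2^i$. By Fact~\ref{fact:GS}, the normal closure $R_i$ of $h_1,\ldots,h_i$ in $G$ has infinite index. So $R_i$ contains no neighbourhood of $1$, and we may require $h_{i+1}\notin R_i$. This proves (4).

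To deduce (5) from (1), run the construction in the proof of Theorem~\ref{thm:main}, with $n=\ccd(G)$ and with arbitrary linearly independent characters at each step. These exist because $d(G_m)\geq D>k$. We obtain an infinite chain satisfying the first two conditions of \eqref{eq:chain}. By \eqref{eq:betti} one has $d(G_m)\geq2^{m/n}$. The group $G_m$ has at least $p^{d(G_m)-1}$ maximal subgroups, all of index at most $N_0p^{km+1}$ in $G$, and (5) follows.

Lastly, a just infinite pro-$p$ group is finitely generated and fails (4). If it is Bloch-Kato, it is therefore $\theta$-abelian. So it maps onto $\Z_p$, and this map must be injective.
\end{proof}

\subsection{Questions}

The bound $N$ produced by our proof is enormous. In cohomological dimension two it can be replaced by $p$ once $d(G)$ is large.

\begin{rem}
Let $p$ be odd, and let $G$ be a finitely generated pro-$p$ group with $\ccd(G)\leq2$. Assume that the cohomology rings of $G$ and of its maximal subgroups are generated in degree one. If $d=d(G)$ is large enough in terms of $p$, then $G$ itself has a Golod-Shafarevich quotient.

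Indeed, otherwise $r(G)\geq d^2/4$, and Proposition~\ref{prop:stag} with $k=1$ and $\delta=1/10$ gives a maximal subgroup $U$ with $r(U)\leq d(U)^2/2\leq0.605\,d^2$. But the Euler characteristic is multiplicative, so $r(U)\geq3(d^2/4-d)$. These bounds are incompatible for $d\geq21$.
\end{rem}

\begin{ques}
Does Theorem~\ref{thm:A} remain true, possibly with no bound on the index in (2), if the hypothesis is imposed only on $G$ and on its maximal subgroups?
\end{ques}

\begin{ques}
Let $G$ be a finitely generated Bloch-Kato pro-$p$ group which is not $p$-adic analytic. Does an open subgroup of $G$ map onto a non-abelian free pro-$p$ group?
\end{ques}

\end{document}
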